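\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BSL}{\mathrm{BSL}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\K}{\mathrm K}
\newcommand{\M}{\mathbf M}
\newcommand{\KM}{\mathbf K^{\mathrm M}}
\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}}
\newcommand{\piA}{{\bm\pi}^{\A^1}}
\newcommand{\coh}{\operatorname{H}}
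\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pun}[1]{\A^{#1}\setminus\{0\}}

\begin{document}

\title[Symplectic cancellation by reduction to a surface]
{Cancellation of symplectic modules in the critical range by reduction to a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pawar and Sarwar proved that symplectic modules of rank $2n-2$ over a smooth affine algebra of dimension $2n$ over an algebraically closed field $k$ are cancellative if $(2n)!\in k^\times$. We give a short proof. We restrict a unimodular element to a surface, extract a root there, and complete the result with a universal symplectic matrix. Neither Fasel's vanishing theorem nor characteristic classes are needed. One further lemma removes the hypothesis on the characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

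Over a commutative Noetherian ring of dimension $d$, a projective module of rank greater than $d$ has a free summand of rank one (Serre \cite{Ser58}) and is cancellative (Bass \cite{Bas64}). For affine algebras over an algebraically closed field $k$, cancellation persists in lower rank. Suslin \cite{Sus77a} proved it in rank $d$. For smooth algebras with $d!\in k^\times$ it also holds in rank $d-1$. This is due to Fasel--Rao--Swan \cite{FRS12} for the free module and to Fasel \cite{Fas21} in general.

The subject of this paper is the symplectic counterpart of Fasel's theorem, which is the main result of Pawar--Sarwar \cite[Theorem 1.2]{PS23}. We write $\Hyp(R)$ for the hyperbolic plane over a ring $R$.

\begin{theorem}\label{intro:main}(Theorem \ref{thm:cancel})
(\textit{Symplectic cancellation in corank $2$})
Let $k$ be an algebraically closed field with $(2n)!\in k^\times$, where $n\geq1$, and let $R$ be a smooth affine $k$-algebra of dimension $2n$. If $E$ and $E'$ are symplectic $R$-modules of rank $2n-2$ with $E\perp\Hyp(R)\cong E'\perp\Hyp(R)$, then $E\cong E'$.
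\end{theorem}

The case in which $E\perp\Hyp(R)$ is free as a module was treated by Syed \cite{Sye24a}. The proof in \cite{PS23} follows Du \cite{Du22} and counts lifts in the Moore--Postnikov tower of $\BSp_{2n-2}\to\BSp$. One stage is handled by Fasel's theorem that $\coh^{d}(\Spec R,\piA_d(\pun d))=0$ \cite{Fas21}, which rests on \cite{FRS12} and hence on Hermitian $K$-theory. The other stage needs Du's formula for a connecting map which depends on $E$, and a comparison of Borel, Euler and Chern classes.

We use none of these results. We show directly that the isometry group of $E\perp\Hyp(R)$ is transitive on unimodular elements $(q,a,b)\in E\oplus R\oplus R$. Since $E$ has corank $2$, we can arrange that $q$ vanishes on a smooth surface. On that surface $(a,b)$ is a unimodular pair, and $E$ has disappeared from the problem. We then apply the following result.

\begin{theorem}\label{intro:root}(Theorem \ref{thm:root})
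(\textit{Roots on a surface})
Let $Y$ be a smooth affine surface over an algebraically closed field $k$, and let $m\geq1$ with $2m\in k^\times$. Then every unimodular pair on $Y$ is homotopic to one of the form $(a,b^m)$.
\end{theorem}

This reduces us to elements $(q,a,b^m)$ with $m=2\cdot(2n-1)!$. If $E$ is trivial, such an element is a column of a universal symplectic matrix. In general $E$ is trivial near the curve $q=a=0$, and we make the matrix global by clearing denominators.

The characteristic of $k$ enters only through Theorem \ref{intro:root}. In the last section we remove it from there, and obtain a stronger statement.

\begin{theorem}(Theorem \ref{thm:allchar})
Theorems \ref{intro:main} and \ref{intro:root} hold over every algebraically closed field.
\end{theorem}

\begin{remark}
We indicate what is quoted and which ideas are borrowed.
\begin{enumerate}
\item The proof of Theorem \ref{intro:main} quotes the foundations of $\A^1$-homotopy theory, Serre's splitting theorem, Suslin's factorial theorem, and the theorems of Merkurjev--Suslin and Bloch--Ogus. It quotes no cancellation theorem.
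\item The plan of cutting down by a Bertini theorem, extracting a root and completing a factorial row goes back to Suslin \cite{Sus77b}, who cut down to a curve. In \cite{FRS12} one cuts down to a threefold. Clearing denominators is a device familiar from Quillen's patching argument \cite{Qui76}.
\item In characteristic $\neq2$ the universal symplectic matrix is due to Syed \cite{Sye24b}, who deduced it, with the optimal exponent, from computations of Asok--Fasel. We include a direct proof. It uses the hyperbolic double of Suslin's matrix, as do \cite{Du22} and \cite{PS23}.
\end{enumerate}
The results of \cite{PS23} on splitting and on Euler class groups are independent of Theorem \ref{intro:main} and are not treated here.
\end{remark}

\section{Preliminaries}

\noindent\textbf{Conventions.}
The field $k$ is algebraically closed. Cohomology is Nisnevich cohomology unless marked otherwise. Vectors are columns, $x\cdot y=\sum x_iy_i$, and $e$ is the last standard basis vector. We put
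\[
Q_{2r-1}=\{(x,y)\in\A^r\times\A^r : x\cdot y=1\},\qquad
\mu_m(x)=(x_1,\dots,x_{r-1},x_r^m).
\]
The base points of $Q_{2r-1}$ and $\pun r$ are $(e,e)$ and $e$. The projection $(x,y)\mapsto x$ is an $\A^1$-weak equivalence between them. For $r$ even, $\Sp_r$ is the group of the form $\psi_r$, the block sum of copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Two morphisms $X\to Z$ are \emph{homotopic}, written $\sim$, if a chain of morphisms $X\times\A^1\to Z$ joins them. Elementary matrices are homotopic to the identity, hence so are all matrices in $\SL_r(k)$.

\subsection{Motivic homotopy theory}

We write $[-,-]$ and $[-,-]_\bullet$ for free and pointed maps in the $\A^1$-homotopy category.

\begin{theorem}\label{thm:AHW}(Asok--Hoyois--Wendt \cite[Theorem 3.3.3 and \S\S2, 4]{AHW18})
Let $X=\Spec R$ be a smooth affine $k$-scheme.
\begin{enumerate}
\item Every symplectic $R[t]$-module is extended from $R$.
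\item If $Z$ is $\SL_r$, $\Sp_{r}$ or $\pun r$, then $[X,Z]=\operatorname{Hom}(X,Z)/\!\sim$.
\item The map $g\mapsto ge$ gives $\A^1$-fiber sequences $\SL_{r-1}\to\SL_r\to\pun r$ and, for $r$ even, $\Sp_{r-2}\to\Sp_r\to\pun r$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:Morel}(Morel \cite[Theorem 3.37, Corollary 5.43 and Chapters 6, 7]{Mor12})
Let $r\geq2$, and let $\M$ be a strictly $\A^1$-invariant sheaf, for example $\piA_2$ of a pointed space.
\begin{enumerate}
\item The space $\pun r\simeq S^{r-1}\wedge\Gm^{\wedge r}$ is $\A^1$-$(r-2)$-connected and $\piA_{r-1}(\pun r)=\KMW_r$. For $i\geq0$,
\[
[S^i\wedge Q_{2r-1},\pun j]_\bullet=
\begin{cases}\KMW_i(k)&\text{if } j=r+i,\\ 0&\text{if } j>r+i.\end{cases}
\]
\item Every element of $\M_{-r}(k)$ is the image of $1\in(\KMW_r)_{-r}(k)=\KMW_0(k)$ under some morphism $\KMW_r\to\M$.
\item The cohomology of $\M$ on a smooth scheme $X$ is computed by a Gersten complex, natural in $\M$, with terms $\bigoplus_{x\in X^{(i)}}\M_{-i}(k(x))$.
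\end{enumerate}
\end{theorem}

\subsection{Degrees}

Since $k$ is algebraically closed, $\KMW_0(k)=\Z$ and $\KMW_1(k)=k^\times$. Free and pointed classes of maps agree if the target is an $\A^1$-connected group or is $\A^1$-simply connected. This covers $\SL_r$, $\Sp_r$ and $\pun r$ for $r\geq2$, because $\pun2\simeq\SL_2$. By the two theorems above, a morphism $Q_{2r-1}\to\pun r$ therefore has a \emph{degree} in $\Z$, and \emph{morphisms of equal degree are homotopic}.

For $g\colon Q_{2r-1}\to\SL_r$ put $\deg g=\deg(ge)$. Then
\begin{equation}\label{eq:deg}
\deg(gh)=\deg g+\deg h,\qquad \deg\mu_m=m.
\end{equation}
The first formula is the Eckmann--Hilton argument, as $Q_{2r-1}$ is a suspension. For the second, $\mu_m$ is a suspension of the $m$-th power map of $\Gm$, and $[u^m]=m[u]$ in $\KMW_1$ because $-1$ is a square \cite[Lemma 3.14]{Mor12}.

\subsection{Suslin's matrix and its symplectic double}

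Suslin's factorial theorem \cite[Theorem 2]{Sus77b} says that if $x$ is a unimodular vector of length $d$ over a commutative ring, then $\mu_{(d-1)!}(x)=\beta e$ for some $\beta\in\SL_d$.

\begin{proposition}\label{prop:degree}
If $d\geq4$ is even, there is a morphism $\gamma\colon Q_{2d-1}\to\Sp_d$ of degree $2\cdot(d-1)!$.
\end{proposition}

\begin{proof}
Write $Q=Q_{2d-1}$ and $\pi(G)=[Q,G]_\bullet$. The fiber sequences give exact sequences of groups
\[
[S^1\wedge Q,\pun j]_\bullet\to\pi(\SL_{j-1})\to\pi(\SL_j),\qquad
\pi(\Sp_{j-2})\to\pi(\Sp_j)\to[Q,\pun j]_\bullet.
\]
By Theorem \ref{thm:Morel}(1), the map $\pi(\Sp_d)\to\pi(\Sp_{2d})$ is onto, and the kernel of $\pi(\SL_d)\to\pi(\SL_{2d})$ is a quotient of $k^\times$. This kernel is divisible, so $\deg\colon\pi(\SL_d)\to\Z$ vanishes on it.

Suslin's theorem gives $\beta\colon Q\to\SL_d$ of degree $(d-1)!$. We claim that $\beta'={}^t\beta^{-1}$ has the same degree. The columns $u=\beta e$ and $w=\beta'e$ satisfy $u\cdot w=1$ and $u\cdot\psi_du=0$. So $(1-t)w+t\psi_du$ vanishes nowhere on $Q\times\A^1$, and $w\sim\psi_du\sim u$.

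The matrix $\diag(\beta,\beta')$ preserves the form $\left(\begin{smallmatrix}0&1_d\\-1_d&0\end{smallmatrix}\right)$, so it is conjugate under $\SL_{2d}(k)$ to a matrix in $\Sp_{2d}$. The class of the latter comes from some $\gamma\colon Q\to\Sp_d$. By Whitehead's lemma, $\diag(\beta,\beta')\sim\diag(\beta\beta',1_d)$. Thus $\gamma$ and $\beta\beta'$ agree in $\pi(\SL_{2d})$, and $\deg\gamma=\deg(\beta\beta')=2\cdot(d-1)!$.
\end{proof}

\section{Some divisibility results}\label{sec:div}

In this section $Y$ is a smooth connected affine surface over $k$, and $m\geq1$ is an integer with $2m\in k^\times$.

The kernel of the epimorphism $\KMW_2\to\KM_2$ is the unramified sheaf $\mathbf I^3$, whose value on a field is generated by the $3$-fold Pfister forms \cite{Mor04,Mor12}. A field of transcendence degree $2$ over $k$ is $C_2$, so these $8$-dimensional forms are isotropic over it, hence hyperbolic. Therefore
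\begin{equation}\label{eq:MW}
\coh^i(Y,\KMW_2)=\coh^i(Y,\KM_2)\quad\text{for all } i.
\end{equation}

\begin{lemma}\label{lem:H2}
The group $\coh^2(Y,\M)$ is divisible for every strictly $\A^1$-invariant sheaf $\M$.
\end{lemma}

\begin{proof}
Closed points of $Y$ are rational. So by Theorem \ref{thm:Morel}(3) the group is generated by the classes of elements $\alpha\in\M_{-2}(k)$ placed at a single point. By Theorem \ref{thm:Morel}(2), such a class lies in the image of the map $\coh^2(Y,\KMW_2)\to\coh^2(Y,\M)$ induced by some morphism $\KMW_2\to\M$. By \eqref{eq:MW} the source is $\CH^2(Y)$. This group is in turn generated by the images of the Picard groups of the normalizations of curves in $Y$. These curves are affine, so their Picard groups are quotients of Jacobians and are divisible. Thus $\coh^2(Y,\M)$ is a sum of divisible subgroups.
\end{proof}

This lemma is modelled on the classical surjection $\operatorname{Pic}(C)\otimes k^\times\to\mathrm{SK}_1(C)$ for a smooth affine curve $C$. It lets us work with $\piA_2(\SL_2)$ without computing it. The next lemma is well known.

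\begin{lemma}\label{lem:H1}
The group $\coh^1(Y,\KM_2)$ is $m$-divisible.
\end{lemma}

\begin{proof}
The group is $\coh^1(C^\bullet)$, where $C^\bullet$ is the Gersten complex
\[
K_2(k(Y))\xrightarrow{\partial}\bigoplus_{y\in Y^{(1)}}k(y)^\times\xrightarrow{\partial}\bigoplus_{y\in Y^{(2)}}\Z .
\]
If $\partial\alpha+mz$ is a cocycle then so is $z$, because $C^2$ is torsion free. Hence
\begin{equation}\label{eq:inj}
\coh^1(C^\bullet)/m\hookrightarrow\coh^1(C^\bullet/m).
\end{equation}
By the Merkurjev--Suslin isomorphism $K_2(F)/m\cong\coh^2_{\text{\'et}}(F,\Z/m(2))$ \cite{MS82}, the right side is the term $E_2^{1,2}$ of the Bloch--Ogus spectral sequence $E_2^{i,j}\Rightarrow\coh^{i+j}_{\text{\'et}}(Y,\Z/m(2))$ \cite{BO74}. This spectral sequence lives in the columns $0\leq i\leq2$, so $E_2^{1,2}=E_\infty^{1,2}$. Finally $\coh^3_{\text{\'et}}(Y,\Z/m(2))=0$, since $Y$ is an affine surface.
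\end{proof}

\begin{theorem}\label{thm:root}
Every morphism $Y\to\pun2$ is homotopic to one of the form $(a,b^m)$.
\end{theorem}

\begin{proof}
We first show that every element of the group $G=[Y,\SL_2]=\pi_1\mathrm{RMap}(Y,\BSL_2)$ is an $m$-th power. The space $\BSL_2$ is $\A^1$-simply connected, so its Postnikov tower consists of principal fibrations \cite[Appendix B]{Mor12}. As $Y$ has cohomological dimension $2$, the group $G$ does not change if we replace $\BSL_2$ by its $3$-truncation. This is the fiber of a map $\K(\KMW_2,2)\to\K(\M,4)$, where $\M=\piA_2(\SL_2)$. We get an exact sequence
\[
\coh^2(Y,\M)\xrightarrow{\delta}G\to\coh^1(Y,\KMW_2)\to\coh^3(Y,\M)=0 .
\]
The image of $\delta$ is central, since $\delta$ is the boundary map from $\pi_2$ of a base to $\pi_1$ of a fiber. Let $g\in G$. By \eqref{eq:MW} and Lemma \ref{lem:H1}, there is $h\in G$ such that $gh^{-m}$ lies in the image of $\delta$. By Lemma \ref{lem:H2}, $gh^{-m}=z^m$ with $z$ central. Hence $g=(zh)^m$.

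A unimodular pair on $Y$ is the last column of a matrix in $\SL_2(Y)$. By the above and Theorem \ref{thm:AHW}(2), it is homotopic to $\tau^me$ for some $\tau\in\SL_2(Y)$. The two morphisms $Q_3\cong\SL_2\to\pun2$ given by $\sigma\mapsto\sigma^me$ and $\sigma\mapsto\mu_m(\sigma e)$ have degree $m$ by \eqref{eq:deg}, so they are homotopic. Therefore $\tau^me\sim\mu_m(\tau e)$.
\end{proof}

\section{Cancellation of symplectic modules}\label{sec:cancel}

\subsection{Symplectic modules and unimodular elements}

Let $R$ be a smooth affine $k$-algebra. A \emph{symplectic module} is a finitely generated projective $R$-module $P$ with a non-degenerate alternating form $\langle\ ,\ \rangle$. Its isometry group is $\Sp(P)$. An element of $P$ is \emph{unimodular} if it vanishes nowhere on $\Spec R$. For unimodular elements, $v\sim v'$ means that a chain of unimodular elements of $P[t]$ joins them. Elements of $E\perp\Hyp(R)$ are written $(q,a,b)$ with $q\in E$ and $a,b\in R$, and $e=(0,0,1)$.

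\begin{lemma}\label{lem:orbit}
For a unimodular element $v$ of a symplectic module $P$, put $N(v)=v^\perp/Rv$.
\begin{enumerate}
\item The module $N(v)$ is symplectic, and there is an isometry $N(v)\perp\Hyp(R)\cong P$ taking $e$ to $v$. So $v$ and $v'$ lie in one $\Sp(P)$-orbit if and only if $N(v)\cong N(v')$.
\item If $v\sim v'$, then $v$ and $v'$ lie in one $\Sp(P)$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $w$ with $\langle w,v\rangle=1$. Then $w$ and $v$ span a hyperbolic plane, and its orthogonal complement maps isometrically onto $N(v)$.

(2) If $v(t)\in P[t]$ is unimodular, then $N(v(t))$ is extended from $R$ by Theorem \ref{thm:AHW}(1). Hence $N(v(0))\cong N(v(1))$.
\end{proof}

\subsection{Symplectic completion}

In this subsection $d\geq4$ is even and $m=2\cdot(d-1)!$.

\begin{corollary}\label{cor:universal}
There is a morphism $\gamma\colon Q_{2d-1}\to\Sp_d$ with $\gamma(x,y)e=\mu_m(x)$ and $\gamma(e,e)=1$.
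\end{corollary}

\begin{proof}
Take $\gamma$ from Proposition \ref{prop:degree}. Then $\gamma e\sim\mu_m$, since both have degree $m$. By Lemma \ref{lem:orbit}(2) over $k[Q_{2d-1}]$, we can multiply $\gamma$ on the left by a symplectic matrix so that $\gamma e=\mu_m$. Now $\gamma(e,e)$ fixes $e$, and we multiply $\gamma$ on the right by $\gamma(e,e)^{-1}$.
\end{proof}

The next proposition carries this completion over to modules which need not be free.

\begin{proposition}\label{prop:complete}
Let $R$ be a smooth affine domain over $k$, let $E$ be a symplectic $R$-module of rank $d-2$, and let $P=E\perp\Hyp(R)$. Suppose that $(q,a,b)\in P$ is unimodular and that the locus $q=a=0$ has dimension at most $1$. Then $(q,a,b^m)\in\Sp(P)e$.
\end{proposition}

\begin{proof}
Let $I$ be the ideal of this locus, and let $T$ be the set of nonzero elements of $1+I$. The maximal spectrum of $T^{-1}R$ is that of $R/I$, or a point if $I=R$, so it has dimension at most $1$. By Serre's theorem \cite{Ser58}, every projective $T^{-1}R$-module of rank at least $2$ has a unimodular element. By Lemma \ref{lem:orbit}(1) and induction, $T^{-1}E$ is a sum of hyperbolic planes. Hence $E_s$ has a symplectic basis for some $s\in T$.

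Adjoin the standard basis of $\Hyp(R)$ to get a symplectic basis of $P_s$ ending in $e$, and let $L=R^d\subset P_s$ be its $R$-span. After replacing $s$ by a power, we have
\[
sP\subset L\qquad\text{and}\qquad sL\subset P.
\]
Put $c=1+s^3(b-1)$, so that $c\equiv b \pmod I$. The elements
\[
\bigl(q,\ a,\ (b+t(c-b))^m\bigr)\qquad\text{and}\qquad\bigl((1-tc)q,\ (1-tc)a,\ c^m\bigr)
\]
of $P[t]$ are unimodular. They show that $(q,a,b^m)\sim v$, where $v=((1-c)q,(1-c)a,c^m)$. By Lemma \ref{lem:orbit}(2), it suffices to find $g\in\Sp(P)$ with $ge=v$.

Let $u=((1-c)q,(1-c)a,c)$. Then $u-e\in s^3P\subset s^2L$. So $u$ lies in $L$. It is unimodular in $L$, because it equals $e$ where $s=0$, and $L$ agrees with $P$ where $s\neq0$. Choose $z\in R^d$ with $u\cdot z=1$ and put $y=e+(1-c)z$. Since $u\cdot e=c$, we have $u\cdot y=1$. Thus $(u,y)$ is an $R$-point of $Q_{2d-1}$ congruent to $(e,e)$ modulo $s^2$.

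By Corollary \ref{cor:universal}, the matrix $g=\gamma(u,y)\in\Sp(L)$ satisfies $ge=\mu_m(u)=v$ and $g\equiv1\pmod{s^2}$. Viewing $g$ as an isometry of $P_s$, we find
\[
(g^{\pm1}-1)P\subset s^{-1}(g^{\pm1}-1)L\subset sL\subset P .
\]
Hence $g\in\Sp(P)$.
\end{proof}

\subsection{The cancellation theorem}

\begin{theorem}\label{thm:cancel}
Let $R$ be a smooth affine $k$-algebra of dimension $d=2n\geq2$, with $d!\in k^\times$. If $E$ and $E'$ are symplectic $R$-modules of rank $d-2$ with $E\perp\Hyp(R)\cong E'\perp\Hyp(R)$, then $E\cong E'$.
\end{theorem}

\begin{proof}
For $d=2$ both modules are zero. So let $d\geq4$ and $m=2\cdot(d-1)!$; then $2m\in k^\times$. We work on one component of $X=\Spec R$ at a time. If a component has dimension less than $d$, we adjoin variables and set them to zero at the end. Thus we may assume that $R$ is a domain of dimension $d$.

Let $P=E\perp\Hyp(R)$, and let $v=(q,a,b)$ be the image of $(0,0,1)$ under an isometry $E'\perp\Hyp(R)\to P$. Then $N(v)\cong E'$ and $N(e)\cong E$. By Lemma \ref{lem:orbit} we must show that $v\in\Sp(P)e$, and we are free to change $v$ by homotopies.

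\medskip
\noindent\underline{\textbf{Step 1:}} \emph{We may assume that the zero scheme $Y$ of $q$ is a smooth surface or is empty.}

This is the usual Bertini argument (compare \cite{Swa74}). Let $W\subset E$ be the $k$-span of a finite set of module generators of $E$ and of their products with a finite set of algebra generators of $R$. Then $W$ maps onto $E/\mathfrak m_x^2E$ for every closed point $x\in X$. For $w=(w_1,w_2)\in W^2$ put $q_w=q+aw_1+bw_2$. The homotopy $(q_{tw},a,b)$ shows that $v\sim(q_w,a,b)$.

At a point where $a=b=0$, the section $q_w$ does not vanish. At any other closed point $x$, the affine map $W^2\to E/\mathfrak m_x^2E$, $w\mapsto q_w$, is onto. In $E/\mathfrak m_x^2E$, the jets with value zero and non-surjective derivative have codimension $(d-2)+3>\dim X$. So the pairs $(x,w)$ for which $q_w$ has such a jet at $x$ do not dominate $W^2$. For general $w$, the section $q_w$ is therefore transverse to the zero section. We replace $q$ by $q_w$.

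\medskip
\noindent\underline{\textbf{Step 2:}} \emph{We have $v\sim(q,a_1,b_1^m)$ for some $a_1,b_1\in R$.}

A triple with first entry $q$ is unimodular exactly when its last two entries have no common zero on $Y$, and the same holds over $R[t]$. Theorem \ref{thm:root}, applied to each component of $Y$, gives a chain of homotopies from $(a,b)|_Y$ to a pair $(a_1,b_1^m)|_Y$. Lift each homotopy arbitrarily to $R[t]^2$. Two lifts to $R^2$ of the same pair are joined by the linear homotopy, which is constant on $Y$. Adjoining the entry $q$ throughout gives the claim.

\medskip
\noindent\underline{\textbf{Step 3:}} \emph{Conclusion.}

The functions $a_1$ and $b_1$ have no common zero on $Y$. So for each component of $Y$, at most one $\lambda\in k$ makes $a_1+\lambda b_1$ vanish identically on it. Choose $\lambda$ outside this finite set. Then the locus $q=a_1+\lambda b_1=0$ has dimension at most $1$, and the homotopy $(q,a_1+t\lambda b_1,b_1^m)$ gives
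\[
v\sim(q,\ a_1+\lambda b_1,\ b_1^m).
\]
The right side lies in $\Sp(P)e$ by Proposition \ref{prop:complete}.
\end{proof}

\section{Cancellation in small characteristic}

The proof of Theorem \ref{intro:main} is now complete. In this section $k$ has characteristic $p>0$, and we remove the restriction on $p$.

\begin{lemma}\label{lem:p}
For a smooth connected affine surface $Y$ over $k$, the group $\coh^1(Y,\KM_2)$ is $p$-divisible.
\end{lemma}

\begin{proof}
Let $\kappa\colon\Omega^2_Y\to\Omega^2_Y$ be the Cartier operator. It is additive and satisfies $\kappa(f^p\omega)=f\kappa(\omega)$. By the theorems of Bloch--Gabber--Kato \cite[Theorem 2.1]{BK86} and Gros--Suwa \cite{GS88}, the complex $C^\bullet/p$ computes the Zariski cohomology of the sheaf $\nu=\ker(1-\kappa)$. The injection \eqref{eq:inj} holds for every $m$, so it suffices to prove that $\coh^1_{\mathrm{Zar}}(Y,\nu)=0$.

We claim that $1-\kappa$ is onto on $\Omega^2_B$ for every affine open $\Spec B\subset Y$. We use the familiar fact that $\kappa$ contracts degrees (compare \cite{And00}). Choose finitely many algebra generators $x_i$ of $B$ and module generators $\omega_j$ of $\Omega^2_B$. Let $V_N$ be the $k$-span of the forms $x^\alpha\omega_j$ with $|\alpha|\leq N$. Choose $N_0$ such that $\kappa(x^\beta\omega_j)\in V_{N_0}$ whenever all $\beta_i<p$. The identity $\kappa(x^{p\alpha+\beta}\omega_j)=x^\alpha\kappa(x^\beta\omega_j)$ gives
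\[
\kappa(V_N)\subset V_{\lfloor N/p\rfloor+N_0}\subset V_N\qquad\text{for }N\geq2N_0.
\]
Fix a basis of such a space $V_N$, and write $w^{(p)}$ for the coordinatewise $p$-th power. Then $(1-\kappa)(w^{(p)})=w^{(p)}-Aw$ for some matrix $A$ over $k$. The morphism $w\mapsto w^{(p)}-Aw$ is a finite endomorphism of an affine space, so it is onto. As the $V_N$ exhaust $\Omega^2_B$, the claim follows.

Thus $0\to\nu\to\Omega^2_Y\xrightarrow{1-\kappa}\Omega^2_Y\to0$ is exact, both as a sequence of Zariski sheaves and on global sections. Since $Y$ is affine, $\coh^1_{\mathrm{Zar}}(Y,\Omega^2_Y)=0$. Hence $\coh^1_{\mathrm{Zar}}(Y,\nu)=0$.
\end{proof}

\begin{theorem}\label{thm:allchar}
Theorem \ref{thm:root} holds without the hypothesis $2m\in k^\times$, and Theorem \ref{thm:cancel} holds without the hypothesis $d!\in k^\times$.
\end{theorem}

\begin{proof}
These hypotheses were used only for Lemma \ref{lem:H1} and for \eqref{eq:MW}. Lemma \ref{lem:p} extends Lemma \ref{lem:H1} to all $m$. It remains to check \eqref{eq:MW} for $p=2$.

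Let $F$ be a field of transcendence degree $2$ over $k$. The kernel of $\KMW_2(F)\to\KM_2(F)$ is $\eta\KMW_3(F)$. Since $\eta$ kills the hyperbolic element $h$, this is a quotient of $\KMW_3(F)/h$. The latter group is $I^3(F)$, the cube of the fundamental ideal of the Witt ring of symmetric bilinear forms \cite[Theorem 3.1]{Car23}. As $F$ is $C_2$, every bilinear $3$-fold Pfister form is isotropic, hence metabolic \cite[\S6]{EKM08}. So $I^3(F)=0$, and \eqref{eq:MW} follows as before.
\end{proof}

\end{document}
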